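\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,a4wide,hyperref}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb CP}
\newcommand{\tL}{\widetilde\Lambda}
\newcommand{\tX}{\widetilde X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title[Pinwheels in symplectic del Pezzo surfaces]{A classification of Lagrangian pinwheels in symplectic del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

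\begin{abstract}
We determine which homology classes of a del Pezzo surface, equipped with an arbitrary symplectic form, carry a Lagrangian $L_{p,q}$-pinwheel. The answer is a finite arithmetic test, and it is equivalent to the slope stability of an exceptional bundle of rank $p$. For $S^2\times S^2$ and $\CP^2\#\overline{\CP^2}$ this removes the liminality hypothesis from the theorems of Adaloglou and Hauber and extends them to all types $(p,q)$ and all classes. We also prove that in any symplectic rational surface with $c_1\cdot[\omega]>0$, every pinwheel is visible in an almost toric fibration and is determined up to symplectomorphism by its homology class.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Lagrangian pinwheel $L_{p,q}$ is the skeleton of the rational homology ball $B_{p,q}$, the Milnor fibre of the Wahl singularity $\frac1{p^2}(1,pq-1)$ \cite{Kh,ES}. Asking which pinwheels a symplectic $4$-manifold contains is therefore the symplectic counterpart of asking which Wahl singularities an algebraic surface can acquire. For $\CP^2$ the answer is known. Evans and Smith \cite{ES} showed that it is governed by the Markov equation, and Adaloglou, Brendel, Evans, Hauber and Schlenk \cite{ABEHS} proved uniqueness up to Hamiltonian isotopy. The corresponding results for $B_{p,q}$ itself are proved in \cite{ABH}.

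When $b_2\geq2$ the answer depends on the symplectic form. After work on $L_{2,1}=\mathbb RP^2$ in \cite{BLW,SS} and on $L_{3,1}$ in \cite{Ad}, Adaloglou and Hauber \cite[Theorems A and B]{AH} treated $L_{n,1}$-pinwheels in one family of homology classes of $S^2\times S^2$ and one of $X_1=\CP^2\#\overline{\CP^2}$. They found sharp inequalities on the symplectic form, assuming that the pinwheel is \emph{liminal}, that is, disjoint from a smooth sphere in one of two prescribed classes. Their work leads to the following question, whose second half is the pinwheel case of the question that opens \cite{AH}.

\begin{question}
Which pinwheels exist in a given symplectic rational surface? Is each of them visible in some almost toric fibration?
\end{question}

We answer this question for all symplectic rational surfaces with $c_1\cdot[\omega]>0$, and in explicit form for del Pezzo surfaces.

\subsection{Main results}

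Let $(X,\omega)$ be a symplectic rational surface with first Chern class $c$. It is \emph{positive} if $c\cdot[\omega]>0$. It is a \emph{symplectic del Pezzo surface} if $c^2\geq1$, that is, if $X$ is $S^2\times S^2$ or a blow-up of $\CP^2$ in at most eight points. The form is not assumed to be monotone. Symplectic del Pezzo surfaces are positive.

A class $\xi\in H_2(X;\Z_p)$ \emph{carries} an $L_{p,q}$-pinwheel $L$ if $[L]=\pm\xi$. Then $c\cdot\xi\equiv\pm q\pmod p$. Since $L_{p,q}$ and $L_{p,p-q}$ are the same pinwheel, $\xi$ determines the type of $L$. We write
\[\xi^\perp=\{\eta\in H_2(X;\Z): \eta\cdot\xi\equiv0 \bmod p\}.\]

\begin{definition}\label{def:wall}
Let $p\geq2$. The class $\xi\in H_2(X;\Z_p)$ is \emph{admissible} if the residue $q\in\{0,\dots,p-1\}$ of $c\cdot\xi$ is prime to $p$, and $\xi$ has an integral lift $x$ with
\begin{equation}\label{eq:adm}
x^2-p\,c\cdot x+p^2+1\equiv0\pmod{2p^2}.
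\end{equation}
In this case let $\frac{p^2}{pq-1}=[s_1,\dots,s_\ell]$ be the Hirzebruch--Jung expansion, and define $v_i=(\alpha_i,\beta_i)$ by
\[v_0=(0,p^2),\qquad v_1=(1,pq-1),\qquad v_{i+1}=s_iv_i-v_{i-1}.\]
A \emph{wall} of $\xi$ of \emph{index} $i\in\{1,\dots,\ell\}$ is a class $\gamma\in H_2(X;\Z)$ such that
\begin{equation}\label{eq:wall}
\gamma\in\alpha_ix+p\,\xi^\perp,\qquad p\,c\cdot\gamma=\alpha_i+\beta_i,\qquad \gamma^2=\alpha_i\beta_i-p^2 .
\end{equation}
We denote by $w(\xi)$ the number of walls, where those of index $\ell$ are not counted if $c^2=1$.
\end{definition}

The walls do not depend on $x$ (Remark \ref{rem:lifts}). On a del Pezzo surface there are finitely many, because $c^\perp$ is negative definite. If $b_2=2$ they are found by solving $\ell$ quadratic equations.

\begin{maintheorem}[Section \ref{sec:dP}]\label{thm:A}
Let $(X,\omega)$ be a symplectic del Pezzo surface and let $p\geq3$. A class $\xi\in H_2(X;\Z_p)$ carries a Lagrangian pinwheel if and only if
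\begin{enumerate}
\item $\xi$ is admissible and $w(\xi)\geq b_2(X)$, and
\item $\omega(\gamma)>0$ for every wall $\gamma$ of $\xi$.
\end{enumerate}
\end{maintheorem}

Eliminating $\beta_i$ from \eqref{eq:wall} gives $\gamma^2+\alpha_i^2+p^2=p\,\alpha_i\,c\cdot\gamma$. On $\CP^2$ this is the Markov equation.

\begin{example}
Take $(S^2\times S^2,\omega_{a,b})$, with factors $A,B$ of areas $a,b$, and $p=11$. For $\xi=4A+4B$ we have $q=5$ and $\frac{121}{54}=[3,2,2,2,8,2]$. The walls are $A+B$, $7A-4B$ and $7B-4A$. So this class carries an $L_{11,5}$-pinwheel exactly when $\frac47<\frac ab<\frac74$. The class $9A+3B$ is also admissible, but it has no walls, so it never carries a pinwheel.
\end{example}

For $q=1$ and $b_2=2$ the equations can be solved once and for all. Here $\omega_{h,\mu}$ gives the line $H$ and the exceptional class $E$ of $X_1$ the areas $h$ and $\mu$.

\begin{maintheorem}[Section \ref{sec:n1}]\label{thm:B}
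Let $n\geq3$. Up to sign, and up to exchanging the factors of $S^2\times S^2$, a class in $(S^2\times S^2,\omega_{a,b})$ or $(X_1,\omega_{h,\mu})$ carries an $L_{n,1}$-pinwheel in exactly the following cases:
\begin{enumerate}
\item $n=2k+1$, the class is $A+kB$, and $\frac a{k+1}<b<2a$;
\item $n=2k$, the class is $kH+(k+1)E$, and $\mu<\frac k{k+1}h$;
\item $n=5$, the class is $2H$, and $\mu<\frac25h$.
\end{enumerate}
Every pinwheel in the first two cases is liminal.
\end{maintheorem}

Thus Theorems A and B of \cite{AH} hold without their disjointness hypothesis, and the question in \cite[Remark 2.6]{AH} has a positive answer. The third case comes from the $L_{5,1}$-pinwheel of $\CP^2$; compare \cite{BS}.

These results rest on a theorem that holds for any number of blow-ups. In Section \ref{sec:formal} we attach to an admissible class an explicit unimodular lattice $\tL$ with a vector $\tilde c$, its \emph{formal blow-up}.

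\begin{maintheorem}[Theorems \ref{thm:exist} and \ref{thm:unique}]\label{thm:C}
Let $(X,\omega)$ be a positive symplectic rational surface, $p\geq2$ and $\xi\in H_2(X;\Z_p)$.
\begin{enumerate}
\item The class $\xi$ carries a pinwheel if and only if it is admissible and $(\tL,\tilde c,[\omega])$ is isomorphic to $(H_2(M;\Z),c_1(M),[\omega_M])$ for some symplectic rational surface $M$.
\item Any two pinwheels carried by $\xi$ are related by a symplectomorphism acting trivially on homology. If $b_2(X)\leq5$ they are Hamiltonian isotopic.
\item Every pinwheel in $X$ is visible in some almost toric fibration of $(X,\omega)$.
\end{enumerate}
\end{maintheorem}

Positivity is needed for (3): the boundary divisor of an almost toric fibration on a rational surface is symplectic and represents $c$. We make no claims about non-positive forms.

Finally, the inequalities of Theorem \ref{thm:A} have an algebro-geometric meaning. A \emph{marked} del Pezzo surface is a complex del Pezzo surface $S$ with an isometry $H_2(S;\Z)\cong H_2(X;\Z)$ preserving $c_1$. A vector bundle $\cE$ is \emph{exceptional} if $\operatorname{Ext}^*(\cE,\cE)=\mathbb C$.

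\begin{maintheorem}[Section \ref{sec:bundles}]\label{thm:D}
Let $(X,\omega)$ be a symplectic del Pezzo surface and $p\geq2$. A class $\xi\in H_2(X;\Z_p)$ carries a pinwheel if and only if some marked del Pezzo surface has an exceptional bundle of rank $p$ with $c_1\equiv\xi\pmod p$ that is slope stable with respect to $[\omega]$.
\end{maintheorem}

In particular, for $b_2=2$ the intervals of symplectic forms on which pinwheels exist are the stability intervals studied by Coskun and Huizenga \cite{CH}.

Several ideas below come from elsewhere. Comparing two pinwheels through their rational blow-ups is the strategy of \cite{BLW,ABEHS,ABH}. Reducing a symplectic divisor along exceptional classes of minimal area follows Li and Ning \cite{LN1,LN2}, who use it to deform divisors to K\"ahler ones and to prove Torelli-type results. Homological anticanonical cycles are studied in \cite{LMN1}. On the algebraic side, Urz\'ua and Z\'u\~niga \cite{UZ} determined which Wahl singularities occur in degenerations of del Pezzo surfaces, and Z\'u\~niga \cite{Zu} found anticanonical cycles on degenerations of Hirzebruch surfaces. Our walls are a homological counterpart of the markings of Wahl chains in \cite{UZ}. The passage from degenerations to stable bundles is due to Hacking \cite{Ha}. The passage from exceptional sequences to toric surfaces goes back to Hille and Perling \cite{HiP}.

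\subsection{Organization}
Section \ref{sec:prelim} fixes notation and states the results we quote. Section \ref{sec:chains} shows that a chain of symplectic spheres of small area lies in an anticanonical cycle and is determined by homology. Section \ref{sec:positive} deduces Theorem \ref{thm:C}. Section \ref{sec:dP} proves the obstructive and constructive halves of Theorem \ref{thm:A}, and Section \ref{sec:cor} proves Theorems \ref{thm:B} and \ref{thm:D}. A neighborhood lemma is deferred to the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We identify $H^2$ with $H_2$ and often write $\omega$ for $[\omega]$. For the manifold $X$ containing the pinwheel we put $\Lambda=H_2(X;\Z)$, $c=c_1(X)$ and $d=c^2$. The \emph{homological data} of a symplectic $4$-manifold $(M,\omega)$ is the triple $(H_2(M;\Z),c_1,[\omega])$. An isomorphism of such triples is an isometry preserving the two vectors. For a class $Z$ we put $\chi(Z)=1+\frac12(Z^2+c_1\cdot Z)$.

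A \emph{chain} is a non-empty sequence of embedded symplectic spheres in which neighbors meet once, transversely and positively, and other pairs are disjoint. After a small isotopy the intersections are $\omega$-orthogonal \cite[Lemma 2.3]{Go}. The chain $C$ then has a standard toric neighborhood $\nu C$, whose germ is determined by the areas and self-intersections.

A \emph{homological cycle} is a sequence of classes $D_0,\dots,D_\ell$ with sum $c_1$ such that, for $i\neq j$, the number $D_i\cdot D_j$ is the number of edges joining $i$ and $j$ in an $(\ell+1)$-gon. If $\ell\geq1$, then $c_1\cdot D_i=D_i^2+2$.

A \emph{Looijenga pair} $(Y,D)$ is a smooth projective rational surface with an anticanonical cycle of rational curves, possibly a single nodal curve. We call it \emph{generic} if no $(-2)$-curve is disjoint from $D$. By adjunction, every negative curve on a generic pair is then a component of $D$ or a $(-1)$-curve meeting $D$ once. Every Looijenga pair deforms to a generic one \cite[Proposition 4.1]{GHK}.

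\subsection{Recollections on symplectic rational surfaces}
We use the following results, in which $(M,\omega)$ is a symplectic rational surface.

\begin{itemize}
\item[(R1)] Let $J$ be a generic compatible almost complex structure. Every simple $J$-curve is an exceptional sphere or has non-negative square. If $\chi(Z)\geq1$, then $Z$ or $-c_1-Z$ is a sum, possibly empty, of classes of simple $J$-curves \cite{Ta,LL1}.

\item[(R2)] If $b_2\geq3$, every embedded symplectic sphere of non-negative square is disjoint from some exceptional sphere. If $b_2=2$, let $F$ be $H-E$, respectively a factor of smallest area. For every compatible $J$, the $J$-spheres in class $F$ are the fibres of a ruling. Symplectic spheres in class $F$, or in an exceptional class, are unique up to Hamiltonian isotopy. The forms on $\CP^2$ and $S^2\times S^2$ are standard, and blow-ups of $M$ of a given size are unique up to a symplectomorphism inducing the obvious map on homology \cite{Mc1,Mc2,MS}.

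\item[(R3)] If $b_2\geq3$, an exceptional class of minimal area is represented by an embedded $J$-sphere for every tame $J$ \cite[Lemma 1.2]{Pi}.

\item[(R4)] A closed symplectic $4$-manifold with $b_1=0$ and $c_1\cdot\omega>0$ is rational \cite{Liu,OO}. On $M$, a class of positive square that pairs positively with $\omega$ and with all exceptional classes contains a symplectic form with the same $c_1$ \cite{LL2}.

\item[(R5)] Let $C\subset M$ be an orthogonal chain. If $\omega$ is joined to a cohomologous form by a path of symplectic forms for which $C$ is symplectic, then the two are joined by such a path of cohomologous forms \cite[Theorem 1.2.12]{MO}.

\item[(R6)] Let $D\subset M$ and $D'\subset M'$ be cycles of symplectic spheres representing $c_1$, and suppose a diffeomorphism matches the classes of their components. Then $\omega$ can be deformed, keeping $D$ symplectic, so that $(M,D)$ becomes symplectomorphic to $(M',D')$ by a map with the same effect on homology \cite[Theorem 1.4 and Lemma 2.2]{LM}.

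\item[(R7)] After a symplectic isotopy, every such cycle is the boundary divisor of an almost toric fibration \cite{LMN2}.
\end{itemize}

We also use the real Nakai--Moishezon criterion \cite{CP}: on a projective rational surface, a real class of positive square that is positive on all curves is K\"ahler.

\subsection{Pinwheels and their rational blow-ups}
Pinwheels are defined as in \cite[Definition 2.2]{AH}. A neighborhood of an $L_{p,q}$-pinwheel $L$ has an almost toric fibration over a neighborhood of the vertex of the wedge spanned by $(0,1)$ and $(p^2,pq-1)$. There is one node, which can be placed as close to the vertex as we like, and $L$ is visible over the branch cut \cite{Kh,ABEHS,ABH}.

Truncate the wedge beyond the node along the edges of its minimal resolution, giving each edge affine length $\epsilon$. Let $P\supset L$ be the closed region over the part that is cut off. The corresponding symplectic cut is the \emph{rational blow-up} $\tX$ of size $\epsilon$ \cite[Chapter 9]{Ev}. It contains a chain $C=(C_1,\dots,C_\ell)$ with $C_i^2=-s_i$ and areas $\epsilon$, together with a preferred embedding of $\nu C$, and $\tX\setminus C=X\setminus P$. Conversely, given an embedding of $\nu C$, removing $C$ and gluing in $P$ is the \emph{rational blow-down}.

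We recall the standard arithmetic of this chain. Consider the lattice
\[N=\{(\alpha,\beta)\in\Z^2:\beta\equiv(pq-1)\alpha \bmod p^2\},\qquad
\langle(\alpha,\beta),(\alpha',\beta')\rangle=\frac{\beta\alpha'-\alpha\beta'}{p^2}.\]
The vectors $v_0,\dots,v_{\ell+1}\in N$ subdivide the first quadrant clockwise, with $\langle v_i,v_{i+1}\rangle=1$. The last two are $v_\ell=(p(p-q)-1,1)$ and $v_{\ell+1}=(p^2,0)$. Moreover $\sum s_i=3\ell+1$, and $\ell\geq2$ if $p\geq3$. The integers $\delta_i=(\alpha_i+\beta_i)/p$ form a convex sequence with $\delta_1=q$ and $\delta_\ell=p-q$. Hence $0<\delta_i<p$ for $1\leq i\leq\ell$.

Let $\cC$ be the lattice spanned by the $C_i$. Let $C_1^*,\dots,C_\ell^*\in\cC\otimes\Q$ be the dual basis, and put $C_0^*=C_{\ell+1}^*=0$. The group $\cC^*/\cC$ is cyclic of order $p^2$, and
\begin{equation}\label{eq:dual}
C_i^*\equiv\alpha_iC_1^*\pmod\cC,\qquad C_i^*\cdot C_j^*=-\frac{\alpha_i\beta_j}{p^2}\quad(0\leq i\leq j\leq\ell+1).
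\end{equation}

\begin{remark}\label{rem:lifts}
Replacing $x$ by $x+p\eta$ changes the left side of \eqref{eq:adm} by $2p\,x\cdot\eta$ modulo $2p^2$. If \eqref{eq:adm} holds modulo $2p$, then $x^2\equiv-1\pmod p$, so $x\cdot\eta$ takes all values modulo $p$. Hence admissibility can be tested modulo $2p$ on any lift, and the lifts satisfying \eqref{eq:adm} form one coset of $p\,\xi^\perp$.

If $\alpha=\alpha_i$ is prime to $p$, the first condition in \eqref{eq:wall} can be weakened to $\gamma\equiv\alpha\xi\pmod p$. Indeed, substituting $\gamma=\alpha x+p\eta$ into $\gamma^2+\alpha^2+p^2=p\alpha\,c\cdot\gamma$ gives $2\alpha\,x\cdot\eta\equiv p(\alpha+1)(\eta^2+1)\pmod{2p}$. Since $\alpha$ or $p$ is odd, this forces $\eta\in\xi^\perp$.
\end{remark}

\section{Chains of spheres in positive rational surfaces}\label{sec:chains}

In this section $(M,\omega)$ is a positive symplectic rational surface. All proofs proceed by blowing down an exceptional class of minimal area.

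\subsection{Exceptional classes of minimal area}

\begin{lemma}\label{lem:iso}
Every isomorphism between the homological data of two positive symplectic rational surfaces $M,M'$ is induced by a symplectomorphism.
\end{lemma}

\begin{proof}
If both are minimal, this follows from (R2). Otherwise let $E$ be an exceptional class of minimal area in, say, $M$, and let $Z$ be its image. Then $\chi(Z)=1$ and $-c_1-Z$ has negative area. By (R1), $Z$ is a sum of simple curves for generic $J$. Since $Z^2<0$, one of them is an exceptional sphere $E'$, and its area is at most that of $E$. By symmetry the minimal areas in $M$ and $M'$ agree, so $Z=E'$. Blow down $E$ and $E'$. This preserves positivity, and we conclude by induction and the uniqueness of blow-ups.
\end{proof}

\begin{lemma}\label{lem:min}
Suppose $b_2(M)\geq3$. Let $E$ be an exceptional class of minimal area and $D_0,\dots,D_\ell$ a homological cycle with all $\omega(D_i)>0$. Then either $E$ is one of the $D_i$, or $E$ pairs to $1$ with one $D_i$ and to $0$ with the others.
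\end{lemma}

\begin{proof}
Put $m=\omega(E)$ and $\kappa=c_1\cdot\omega$, and fix a generic $J$. We claim that \emph{a class $Z$ with $\chi(Z)\geq1$ and $-\kappa<\omega(Z)<m$ is a non-negative integer multiple of $c_1$.}

We use induction on $\lceil\omega(Z)/\kappa\rceil$. Since $-c_1-Z$ has negative area, $Z$ is a sum of simple $J$-curves. In particular $Z=0$ if $\omega(Z)\leq0$. Let $\Gamma$ be one of these curves. Its area is less than $m$, so $\Gamma^2\geq0$, and $\Gamma$ pairs non-negatively with all $J$-curves.

Suppose $\Gamma$ is an embedded sphere. By (R2) it is disjoint from an exceptional sphere $E'$, and $\chi(\Gamma-E')=\Gamma^2+1\geq1$. The class $\Gamma-E'$ has negative area, while $-c_1-\Gamma+E'$ pairs negatively with $\Gamma$. This contradicts (R1). So the adjunction inequality gives $\Gamma^2\geq c_1\cdot\Gamma$, which says $\chi(\Gamma-c_1)\geq1$. Also $-\kappa<\omega(\Gamma-c_1)\leq\omega(Z)-\kappa$. By induction $\Gamma$ is a positive multiple of $c_1$, which proves the claim.

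Since $\sum E\cdot D_i=1$, it remains to show that $E\cdot D_i<0$ implies $E=D_i$. In this case $\ell\geq1$, so $0<\omega(D_i)<\kappa$ and $\chi(E-D_i)=-E\cdot D_i\geq1$. By the claim, $D_i=E-kc_1$ with $k\geq0$. If $k\geq1$, then $\kappa<m$, and $c_1\cdot D_i=D_i^2+2$ becomes $(k+1)c_1^2=2$. Thus $c_1^2=1$. But then $2c_1-E$ is an exceptional class, of area $2\kappa-m<m$. Hence $k=0$.
\end{proof}

\subsection{K\"ahler models}
A \emph{K\"ahler model} of a homological cycle in $M$ consists of a generic Looijenga pair $(Y,D)$, a K\"ahler form on $Y$, and an isomorphism between the homological data of $M$ and $Y$ that takes the $D_i$ to the components of $D$.

\begin{proposition}\label{prop:model}
Every homological cycle with all $\omega(D_i)>0$ has a K\"ahler model.
\end{proposition}

\begin{proof}
It is enough to find a Looijenga pair $(Y,D)$ with a K\"ahler form and a symplectic deformation equivalence between $M$ and $Y$ matching the classes of the cycles. Indeed, we may then deform the pair to a generic one. The class $[\omega]$ is positive on the components of $D$ by hypothesis. It is positive on $(-1)$-curves, since these give exceptional classes of $M$, and on curves of non-negative square by the light cone lemma. So it is K\"ahler.

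Suppose first that $b_2\leq2$. If $\ell=0$, take a nodal anticanonical curve, so let $\ell\geq1$. In $\CP^2$ the cycles are $(H,2H)$ and $(H,H,H)$, and both are realized. Let $b_2=2$ and let $F$ be as in (R2). The equation $c_1\cdot D_i=D_i^2+2$ reads
\[(u-1)(v-1)=0\ \text{ for } uA+vB,\qquad (u+v-1)(u-v-2)=0\ \text{ for } uH+vE.\]
Together with $0<\omega(D_i)<c_1\cdot\omega$, this shows that $D_i$ is $F$, or $c_1-F$, or a \emph{section class}, meaning $D_i\cdot F=1$. Since $c_1\cdot F=2$, the cycle is one of the following:
\begin{itemize}
\item[(a)] the pair $F$, $c_1-F$;
\item[(b)] two section classes $\Sigma,\Sigma'$ and $j\leq2$ copies of $F$, with $\Sigma\cdot\Sigma'=2-j$.
\end{itemize}
Case (a) is realized on the Hirzebruch surface $\mathbb F_0$ or $\mathbb F_1$. In case (b) we have $\Sigma^2+\Sigma'^2=4-2j$, and we may assume $\Sigma^2\leq\Sigma'^2$. If $\Sigma^2=-k\leq0$, take $\mathbb F_k$ with a minimal section, a general section of square $k+4-2j$, and $j$ fibres. If $\Sigma^2>0$, take general curves on $\mathbb F_0$ or $\mathbb F_1$.

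If $b_2\geq3$, blow down an exceptional class $E$ of minimal area. By Lemma \ref{lem:min}, the classes $D_i+(D_i\cdot E)E$ with $D_i\neq E$ form a homological cycle with positive areas in the blow-down. By induction it has a K\"ahler model. Blow up the appropriate node of its boundary if $E$ is one of the $D_i$, and a smooth point of the appropriate component otherwise. This gives the required pair.
\end{proof}

\subsection{Uniqueness of chains}
Let $C=(C_1,\dots,C_\ell)$ be an orthogonal chain in $M$ with $\sum\omega(C_i)<c_1\cdot\omega$. Then $D_0=c_1-\sum C_i$ and $D_i=C_i$ form a homological cycle with positive areas. Let $(Y,D)$ be any K\"ahler model of it, and let $C_Y\subset D$ be the chain corresponding to $C$.

\begin{proposition}\label{prop:chain}
There is a symplectomorphism $M\to Y$, inducing the given map on homology, that takes $C$ to a chain symplectically isotopic to $C_Y$.
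\end{proposition}

\begin{proof}
Say that $C$ can be \emph{completed} if some symplectic sphere in class $D_0$ forms a cycle with it. It suffices to complete $C$ after deforming $\omega$ through forms for which $C$ is symplectic. Indeed, Lemma \ref{lem:iso} and (R6) then give a diffeomorphism $(M,C)\to(Y,C_Y)$ with the correct effect on homology, such that the pulled back K\"ahler form is joined to $\omega$ by such a deformation. These two forms are cohomologous, so (R5) and Moser's theorem finish the proof.

Conversely, the proposition and Lemma \ref{lem:germ} imply that $C$ can be completed for $\omega$ itself. We use this in an induction on $b_2$. Choose a compatible $J$ making $C$ holomorphic. If $C$ is a single exceptional sphere, or $b_2=2$ and $C$ is a single sphere in class $F$, the proposition follows from Lemma \ref{lem:iso} and (R2). We exclude these cases.

If $M=\CP^2$, complete $C$ by a general $J$-line or by the smoothing of two general $J$-lines. If $b_2=2$, let $\pi:M\to S^2$ be the $J$-holomorphic ruling and use the list (a), (b) above. If $D_0=F$, a general fibre completes $C$. Otherwise $D_0$ is a section class, and $C$ consists of a section $\Sigma$ and $j$ fibres. Choose a smooth section meeting $\Sigma$ transversely and positively in $2-j$ points away from these fibres. It represents $D_0$. For an area form $\sigma$ on $S^2$, the forms $\omega+t\pi^*\sigma$ with $t\geq0$ are symplectic and keep $C$ symplectic. For large $t$ the new section is symplectic too.

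Now let $b_2\geq3$ and let $E$ be the $J$-sphere given by (R3). If its class is $D_0$, a small perturbation of $E$ completes $C$. Otherwise, by Lemma \ref{lem:min}, $E$ is a component of $C$, or it meets $C$ in at most one point, which we make orthogonal. Blowing down $E$ gives an orthogonal chain $\overline C\subset\overline M$ and a ball, with center $z$, that meets $\overline C$ in at most two coordinate axes. The class $D_0+(D_0\cdot E)E$ has positive area. By induction, a sphere $\overline D_0$ completes $\overline C$.

We have $D_0\cdot E=1$ exactly when $E$ is disjoint from $C$ or is an end component of $C$. In these cases $z$ lies off $\overline C$, respectively at a smooth point of an end component of $\overline C$. The Hamiltonian diffeomorphisms preserving $\overline C$ act transitively on its complement and on the smooth part of each component. So we can arrange that $\overline D_0$ passes through $z$ if $D_0\cdot E=1$ and avoids $z$ otherwise. In the first case a local isotopy makes $\overline D_0$ a complex line near $z$.

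Now shrink the ball. This deforms $\omega$ and keeps $C$ symplectic. Once the ball is small enough, the proper transform of $\overline D_0$ completes $C$.
\end{proof}

\section{Pinwheels in positive rational surfaces}\label{sec:positive}

Let $(X,\omega)$ be a positive symplectic rational surface. We show that the homological data of a rational blow-up depends only on the class of the pinwheel. Theorem \ref{thm:C} then follows from Section \ref{sec:chains}.

\subsection{The formal blow-up}\label{sec:formal}
Let $\xi$ be admissible and let $x$ satisfy \eqref{eq:adm}. Inside the orthogonal sum $(\Lambda\oplus\cC)\otimes\Q$ define
\[\tL=(\xi^\perp\oplus\cC)+\Z\Big(\frac xp+C_1^*\Big).\]
By Remark \ref{rem:lifts} this depends only on $\xi$. It is an integral lattice, since the last generator has square $(x^2-pq+1)/p^2\in\Z$. Both $\xi^\perp$ and $\cC$ have discriminant $p^2$, and their sum has index $p^2$ in $\tL$. So $\tL$ is unimodular. By \eqref{eq:dual}, for integers $n_i$ and $\gamma\in\Lambda\otimes\Q$,
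\begin{equation}\label{eq:member}
\frac\gamma p+\sum n_iC_i^*\in\tL\iff\gamma\in\Big(\sum n_i\alpha_i\Big)x+p\,\xi^\perp .
\end{equation}
We put
\[D_0=c+C_1^*+C_\ell^*,\qquad D_i=C_i\ \ (1\leq i\leq\ell),\qquad\tilde c=\sum_{i=0}^\ell D_i,\qquad\omega_\epsilon=\omega+\epsilon\sum_{i=1}^\ell C_i^*.\]
By \eqref{eq:member} we have $D_0\in\tL$, because $c-(p-q)x\in\xi^\perp$. The $D_i$ intersect like a cycle, and \eqref{eq:dual} and $\sum s_i=3\ell+1$ give
\begin{equation}\label{eq:squares}
D_0^2=d-1,\qquad\tilde c^2=d-\ell=10-\operatorname{rk}\tL .
\end{equation}

\begin{lemma}\label{lem:formal}
If $\xi$ carries a pinwheel $L$, then $\xi$ is admissible, and the homological data of the rational blow-up of size $\epsilon$ is $(\tL,\tilde c,\omega_\epsilon)$, with the chain in the classes $C_i$.
\end{lemma}

\begin{proof}
By \cite[Remark 2.8]{AH} and \cite[Lemma 2.13]{ES} we may regard $L$ as an $L_{p,q}$-pinwheel with $q\equiv c\cdot\xi$. Let $V=X\setminus P=\tX\setminus C$. By \cite[Appendix C]{AH}, $H_1(V)=0$ and $H_2(V)=\xi^\perp$. The sequence of the pair $(\tX,V)$ gives $H_1(\tX)=0$ and
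\[0\to\xi^\perp\to H_2(\tX)\to\cC^*\to0.\]
So $H_2(\tX;\Q)=(\Lambda\oplus\cC)\otimes\Q$. The Chern class and the symplectic class are $\tilde c$ and $\omega_\epsilon$, as one sees by evaluating them on $\xi^\perp$ and on the $C_i$.

Choose $G\in H_2(\tX)$ mapping to $C_1^*$. Together with $\xi^\perp\oplus\cC$ it generates $H_2(\tX)$. Write $G=x/p+C_1^*$. As $x/p$ pairs integrally with $\xi^\perp$, we have $x\in\Lambda$ and $x\equiv u\xi\pmod p$ for some $u$. The integrality of $G\cdot D_0=(c\cdot x-q)/p$ gives $uq\equiv q$, so $x$ lifts $\xi$. Finally,
\[G^2-\tilde c\cdot G=\frac{x^2-p\,c\cdot x+1}{p^2}-1\]
is even, and this is \eqref{eq:adm}.
\end{proof}

\subsection{Existence, uniqueness and visibility}
A generic Looijenga pair $(Y,D)$ \emph{realizes} $\xi$ if it comes with an isometry $H_2(Y;\Z)\cong\tL$ taking the components of $D$ to $D_0,\dots,D_\ell$. This notion does not involve $\omega$.

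\begin{theorem}\label{thm:exist}
For an admissible class $\xi$ the following are equivalent.
\begin{enumerate}
\item $\xi$ carries a pinwheel.
\item $(\tL,\tilde c,\omega)$ is isomorphic to the homological data of a symplectic rational surface.
\item For some $\epsilon>0$, the class $\omega_\epsilon$ is K\"ahler on a pair $(Y,D)$ realizing $\xi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\omega\cdot D_0=c\cdot\omega>0$, the class $\omega_\epsilon$ is positive on all $D_i$ for small $\epsilon$. Under (1), the triple $(\tL,\tilde c,\omega_\epsilon)$ is the homological data of a positive rational surface by Lemma \ref{lem:formal} and (R4). Under (2) the same holds because the symplectic cone is open. In both cases Proposition \ref{prop:model} gives (3).

Assume (3). By \eqref{eq:dual}, $\omega-\omega_\epsilon$ is a positive combination of the $C_i$. So $\omega$ is positive on all curves of $Y$ except the $C_i$, on which it vanishes. Since $\tilde c\cdot C_i\leq0$, we get
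\begin{equation}\label{eq:eff}
\omega\cdot Z>0\quad\text{for every effective class $Z$ with }\tilde c\cdot Z>0.
\end{equation}
Exceptional classes are effective by Riemann--Roch, so (R4) gives (2).

To get (1), make the chain in $Y$ orthogonal and blow it down rationally. This gives $(X',\omega')$ with a pinwheel $L'$. We have $b_1(X')=0$ and $H_2(X';\Q)=\cC^\perp\otimes\Q=\Lambda\otimes\Q$, with Chern class $c$ and symplectic class $\omega$. So $X'$ is rational by (R4). Apply Lemma \ref{lem:formal} to $L'$, with class $\xi'$ and lift $x'$. It gives $\xi'^\perp=\cC^\perp=\xi^\perp$ and $x'/p+C_1^*\in\tL$, so $x'\in x+p\,\xi^\perp$. Therefore $H_2(X';\Z)=\xi'^\perp+\Z x'=\Lambda$ and $\xi'=\xi$. Lemma \ref{lem:iso} now carries $L'$ to a pinwheel in $(X,\omega)$ in the class $\pm\xi$.
\end{proof}

\begin{theorem}\label{thm:unique}
Statements (2) and (3) of Theorem \ref{thm:C} hold.
\end{theorem}

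\begin{proof}
Let $L,L'$ be carried by $\xi$. Blow up each of them with the same small size, using the same local model. By Lemma \ref{lem:formal}, the two chains have a common K\"ahler model $(Y,D)$. Proposition \ref{prop:chain} and Lemma \ref{lem:germ} give a symplectomorphism $\tX\to\tX'$ that induces the identity of $\tL$ and matches the preferred embeddings of $\nu C$ near $C$. Its restriction $X\setminus P\to X\setminus P'$ therefore extends over $P$ by the identification of the local models. The result takes $L$ to $L'$. It fixes $\xi^\perp$ pointwise, hence all of $\Lambda$. For $b_2\leq5$ the group of such symplectomorphisms is connected \cite{AM,LLW}, so it consists of Hamiltonian diffeomorphisms.

By (R7), $Y$ has an almost toric fibration whose boundary divisor is symplectically isotopic to $D$. Near the chain corresponding to $C$ this fibration is toric, so it is the moment map of some embedding of $\nu C$. By Proposition \ref{prop:chain} and Lemma \ref{lem:germ}, we can identify $Y$ with $\tX$ so that this is the preferred embedding near $C$. On $\tX\setminus C=X\setminus P$ the fibration then agrees, near $\partial P$, with the standard fibration around $L$. The two glue to an almost toric fibration of $X$ in which $L$ lies over a branch cut.
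\end{proof}

\section{Pinwheels in del Pezzo surfaces}\label{sec:dP}

From now on $d\geq1$, and in this section $\xi$ is admissible. What makes the criterion explicit is that $D_0^2=d-1\geq0$.

\subsection{Obstructing pinwheels}
For a wall $\gamma$ of index $i$ put $E_\gamma=\gamma/p+C_i^*$. We call two walls \emph{independent} if $E_\gamma\cdot E_{\gamma'}=0$.

\begin{lemma}\label{lem:walls}
The map $\gamma\mapsto E_\gamma$ is a bijection from the walls of index $i$ to the classes in $\tL$ of square $-1$ that pair to $1$ with $D_i$ and to $0$ with the other $D_j$. If $p\geq3$, every maximal family of pairwise independent walls has $w(\xi)$ members.
\end{lemma}

\begin{proof}
By \eqref{eq:dual} and \eqref{eq:member}, the three conditions \eqref{eq:wall} say that $E_\gamma\in\tL$, that $E_\gamma\cdot D_0=0$ and that $E_\gamma^2=-1$. This is the first claim. Note that $\tilde c\cdot E_\gamma=1$.

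If $d\geq2$, then $D_0^\perp$ is negative definite, so distinct walls are independent. If $d=1$, then $D_0^\perp$ is negative semidefinite with radical spanned by $D_0$, and $\tilde c\cdot D_0=2$. So $E_\gamma\cdot E_{\gamma'}\neq0$ means $E_{\gamma'}=\pm E_\gamma+kD_0$, that is, $E_{\gamma'}\in\{E_\gamma,D_0-E_\gamma\}$. The class $D_0-E_\gamma$ comes from a wall exactly when $\gamma$ has index $1$ or $\ell$, and this pairs off the walls of these two indices. A maximal independent family consists of one wall from each pair and all remaining walls.
\end{proof}

Call $h\in\Lambda\otimes\mathbb R$ \emph{$\xi$-ample} if $h^2>0$, $h\cdot c>0$, and $h$ is positive on the exceptional classes of $X$ and on the walls of $\xi$. These are finitely many open conditions. The class $c$ satisfies all of them, and $\omega$ satisfies all except possibly those coming from walls.

\begin{proposition}\label{prop:cone}
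Suppose that $(Y,D)$ realizes $\xi$. Then a $\xi$-ample class is positive on every curve of $Y$ other than the $C_i$. Moreover, $\xi$ carries a pinwheel if and only if $\omega$ is $\xi$-ample.
\end{proposition}

\begin{proof}
Let $h$ be $\xi$-ample. Since $h\cdot D_0=h\cdot c>0$ and $D_0^2\geq0$, the light cone lemma shows that $h$ is positive on all curves of non-negative square. Any other curve, apart from the $C_i$, is a $(-1)$-curve meeting $D$ once. If it meets $C_i$, it is some $E_\gamma$, and $h\cdot E_\gamma=h\cdot\gamma/p>0$. If it meets $D_0$, it lies in $\cC^\perp\subset\Lambda$ and has square $-1$ and Chern number $1$. As $d\geq1$, it is then an exceptional class of $X$. This proves the first claim, and also shows that $Y$ has finitely many negative curves.

So if $\omega$ is $\xi$-ample, then $\omega_\epsilon$ is K\"ahler on $Y$ for small $\epsilon$, and Theorem \ref{thm:exist} gives a pinwheel. Conversely, suppose a pinwheel exists and take $Y$ as in Theorem \ref{thm:exist}(3). We have $\chi(E_\gamma)=1$, and $-\tilde c-E_\gamma$ is negative on the nef class $D_0$. By Riemann--Roch $E_\gamma$ is effective, and \eqref{eq:eff} gives $\omega(\gamma)>0$.
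\end{proof}

\begin{proposition}\label{prop:count}
If $p\geq3$ and $\xi$ is realizable, then $w(\xi)\geq b_2(X)$.
\end{proposition}

\begin{proof}
Starting from $Y$, contract $(-1)$-curves disjoint from $D_0$ for as long as possible. The final surface has $b_2\leq2$. Otherwise all its $K$-negative extremal rays would be spanned by $(-1)$-curves, each meeting the nef curve $D_0$. By the cone theorem $K+D_0$ would be nef, contradicting $(K+D_0)\cdot D_0=-2$.

So there are at least $b_2(X)+\ell-2$ contractions. The curves $D_0$, $C_1$ and $C_\ell$ survive, so at least $b_2(X)$ of the contracted curves do not come from $D$. By genericity their proper transforms in $Y$ are $(-1)$-curves, and hence equal their total transforms. They are therefore orthogonal to each other and to $D_0$, and each meets one $C_i$ once. Now apply Lemma \ref{lem:walls}.
\end{proof}

\subsection{Constructing pinwheels}
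It remains to build a Looijenga pair from $b_2(X)$ independent walls. We will find one more class to contract, after which only a toric surface is left. The following lemma, in the spirit of \cite{HiP}, recognizes that surface.

\begin{lemma}\label{lem:toric}
Let $Z_1,\dots,Z_n$ be classes that intersect like a cycle in a unimodular lattice of signature $(1,n-3)$. Then the lattice is the second homology of a smooth projective toric surface whose boundary components have the classes $Z_i$.
\end{lemma}

\begin{proof}
The relations $\sum y_iZ_i=0$ form a space of dimension at least two. Each is an $n$-periodic solution of the recursion $y_{i-1}+Z_i^2\,y_i+y_{i+1}=0$. Hence all solutions are periodic and are relations. Let $u_i\in\Z^2$ be the solution starting with the standard basis, so that $\det(u_i,u_{i+1})=1$.

Let $y_i$ be the value on $u_i$ of a generic linear form. The number of times the $u_i$ wind around the origin is the number of maximal cyclic intervals $[j,k]$ on which $y_i>0$. For such an interval,
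\[\Big(\sum_{i=j}^ky_iZ_i\Big)^2=-y_{j-1}y_j-y_ky_{k+1}>0,\]
and different intervals give orthogonal classes. By the signature there is only one interval. So the $u_i$ form the fan of a smooth projective toric surface $T$. Sending its boundary components to the $Z_i$ embeds $H_2(T;\Z)$ isometrically in the lattice. Both are unimodular of the same rank, so they coincide.
\end{proof}

The missing class is easiest to find in the Grothendieck group $\mathsf K$ of a marked del Pezzo surface $S$. Its elements are the triples $f=(r,\eta,t)\in\Z\oplus\Lambda\oplus\Z$ of rank, first Chern class and Euler characteristic. The Euler form is
\[\chi(f,f')=rt'+r'(t-c\cdot\eta)-rr'-\eta\cdot\eta'.\]
A sequence $(f_j)$ is \emph{exceptional} if $\chi(f_j,f_j)=1$ and $\chi(f_k,f_j)=0$ for $k>j$. The standard collection of line bundles is an exceptional basis, so $\chi$ has determinant $1$. The following moves preserve exceptional bases:
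\begin{itemize}
\item changing the sign of a member;
\item the \emph{mutation} of adjacent members $(f,f')\mapsto(f',f-\chi(f,f')f')$;
\item the \emph{rotation} that removes the last member $f$ and puts $f\otimes K_S$ in front.
\end{itemize}

By \eqref{eq:adm} there is a unique $e=(p,x,t_e)$ with $\chi(e,e)=1$, and $p$ divides $t_e-c\cdot x$. Hence, given $r$ and $\eta$, the equation $\chi(e,f)=0$ can be solved for $t$ exactly when $\eta\in\xi^\perp$. For $f$ with $\chi(e,f)=0$ define
\[\gamma_f=rx-p\eta,\qquad v(f)=(\alpha_f,\beta_f)=(r,\ p\,c\cdot\gamma_f-r).\]
The vector $v(f)$ is the image of $(r,c\cdot\eta)$ under an isomorphism $\Z^2\to N$, and $\chi(f,e)=c\cdot\gamma_f$. The class $re-pf$ has rank zero and first Chern class $\gamma_f$, so $\chi(re-pf,r'e-pf')=-\gamma_f\cdot\gamma_{f'}$. Expanding the left side gives
\begin{equation}\label{eq:euler}
p^2\chi(f,f')=\beta_f\alpha_{f'}-\gamma_f\cdot\gamma_{f'} .
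\end{equation}
In particular, a wall $\gamma$ of index $i$ determines a class $f=f_\gamma$ with $\chi(e,f)=0$, $\gamma_f=\gamma$, $v(f)=v_i$ and $\chi(f,f)=1$.

\begin{lemma}\label{lem:basis}
If $p\geq3$ and $w(\xi)\geq b_2(X)$, then $e$ is the last member of an exceptional basis. The basis can be chosen to contain $f_\gamma$ for any given wall $\gamma$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:walls}, the given wall belongs to a family of $b_2(X)$ independent walls. For walls $\gamma,\gamma'$ of indices $i\leq j$, equations \eqref{eq:dual} and \eqref{eq:euler} give $\chi(f_{\gamma'},f_\gamma)=-E_\gamma\cdot E_{\gamma'}$. So the classes $f_\gamma$ of the family, ordered by index and followed by $e$, form an exceptional sequence of corank one in $\mathsf K$. Its span is unimodular. Hence the classes $f$ with $\chi(\cdot,f)=0$ on this span form a complementary summand $\Z f_0$. The Gram matrix of the resulting basis is triangular, so $\chi(f_0,f_0)=\det\chi=1$.
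\end{proof}

\begin{proposition}\label{prop:construct}
Let $p\geq2$. If $e$ is the last member of an exceptional basis, then $\xi$ is realizable.
\end{proposition}

\begin{proof}
Let $(f_1,\dots,f_m,e)$ be the basis, where $m=b_2(X)+1$. No $v(f_j)$ vanishes, since $r=0$ forces $\eta^2=-1$ and so $c\cdot\eta$ is odd. By \eqref{eq:euler}, $\chi(f_j,f_k)=\langle v(f_j),v(f_k)\rangle$ for $j<k$.

\emph{Step 1: we may assume that the $v(f_j)$ lie in the closed first quadrant, with non-increasing slopes $\beta/\alpha$.} This is a numerical version of the ordering argument of \cite{KO}. Change signs so that each $v(f_j)$ has $\alpha>0$, or $\alpha=0$ and $\beta>0$. Take a member $f'$ of largest slope and mutate it to the front. Each $f$ that it passes is replaced by $f+kf'$ with $k=-\langle v(f),v(f')\rangle\geq0$. Repeating this with the remaining members sorts the $f_j$ without enlarging the range of slopes.

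The $f_j$ with $\beta<0$ now come last. If $f=f_m$ is one of them, with $v(f)=(\alpha,\beta)$, mutate the pair $(f,e)$ and then rotate. This replaces $f$ by $f'=(f-\chi(f,e)e)\otimes K_S$, placed in front. It has rank $\alpha'=-\beta>0$ and $\gamma_{f'}=\gamma_f+p\alpha'c$, so
\[\beta'=\alpha+(p^2d-2)\alpha'>0.\]
Do this for each member with $\beta<0$, and then sort again.

\emph{Step 2: blowing up corners.} Insert sums $v_i+v_{i+1}$ of neighbors into the sequence $v_0,\dots,v_{\ell+1}$ until every $v(f_j)$ is a multiple of a member. At each insertion, formally blow up the corresponding node of the cycle, where both $v_0$ and $v_{\ell+1}$ correspond to $D_0$. This adds an orthogonal class $E$ of square $-1$ to the lattice and to the chain, and subtracts $E$ from its two neighbors. The old dual vectors are unchanged, and the new one is $C_i^*+C_{i+1}^*-E$. It follows that \eqref{eq:dual}, \eqref{eq:member}, $D_0=c+C_1^*+C_\ell^*$ and $\tilde c^2=10-\operatorname{rk}\tL$ continue to hold. We keep the same notation for the enlarged objects.

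\emph{Step 3: contracting.} Write $v(f_j)=g_jv_{i_j}$ with integers $g_j\geq1$ and $i_1\leq\dots\leq i_m$. By \eqref{eq:member},
\[E_j=\gamma_{f_j}/p+g_jC_{i_j}^*\in\tL.\]
For $j\leq k$, equations \eqref{eq:dual} and \eqref{eq:euler} give $E_j\cdot E_k=-\chi(f_k,f_j)$. So the $E_j$ are orthogonal classes of square $-1$. Also $E_j$ pairs to $g_j$ with $D_{i_j}$ and to zero with the other components, where $D_{\ell+1}=D_0$.

The orthogonal complement of the $E_j$ is thus unimodular of signature $(1,\ell-2)$, and the projections of the $\ell+1$ classes $D_i$ to it still intersect like a cycle. By Lemma \ref{lem:toric} they form the boundary of a toric surface $T$. Its first Chern class is $\tilde c+\sum g_jE_j$, and comparing squares gives
\[10-(\operatorname{rk}\tL-m)=10-\operatorname{rk}\tL+\sum g_j^2.\]
So all $g_j=1$. For each $j$, blow up $T$ at a new smooth point of the boundary component with index $i_j$. This gives a Looijenga pair with the enlarged lattice and cycle. Contract the components inserted in Step 2, in reverse order, and deform to a generic pair. The result realizes $\xi$.
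\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If $\xi$ carries a pinwheel, then it is admissible and realizable by Lemma \ref{lem:formal} and Theorem \ref{thm:exist}. Propositions \ref{prop:count} and \ref{prop:cone} give (1) and (2). Conversely, (1) makes $\xi$ realizable by Lemma \ref{lem:basis} and Proposition \ref{prop:construct}. Then (2) gives a pinwheel by Proposition \ref{prop:cone}.
\end{proof}

\section{Consequences of the classification}\label{sec:cor}

\subsection{\texorpdfstring{$L_{n,1}$}{Ln,1}-pinwheels in rational and ruled surfaces}\label{sec:n1}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\xi$ be admissible with $c\cdot\xi\equiv1\pmod n$. The chain is $[n+2,2,\dots,2]$, with $\ell=n-1$, $\alpha_i=(n+1)i-n$ and $\beta_i=n-i$ for $1\leq i\leq\ell$. A wall of index $i$ satisfies
\[\gamma\equiv i\xi\pmod n,\qquad c\cdot\gamma=i,\qquad\gamma^2=Q(i):=(n-i)\big((n+1)i-n\big)-n^2 .\]
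By Remark \ref{rem:lifts} these conditions are sufficient when $i$ is prime to $n$. For $3\leq i\leq n-2$, concavity gives $Q(i)\geq n^2-4n-4$, while the Hodge index inequality gives $8Q(i)\leq i^2\leq(n-2)^2$. This leaves only $(n,i)=(5,3)$, with $Q=1$. The other possible indices have
\[Q(1)=n-1-n^2,\qquad Q(2)=-4,\qquad Q(n-1)=-n-1.\]
By Theorem \ref{thm:A} we must find the classes with at least two walls.

On $S^2\times S^2$, the congruence $\xi^2\equiv-1$ forces $n=2k+1$, and $i$ must be even. Up to exchanging the factors, the solutions are $2A-B$ for $i=2$ and $(k+1)B-A$ for $i=n-1$. Either one forces $\xi=A+kB$. This class is admissible and has exactly these two walls. This gives case (1).

On $X_1$, write $\gamma=uH+vE$. Then $3u+v=i$ and $(u+3v)^2=i^2-8Q(i)$. For $i=1$ this becomes
\begin{equation}\label{eq:i1}
8u^2-6u=n^2-n,
\end{equation}
which has at most one integer solution, necessarily with $|u|<n/2$. So some wall has $i\neq1$. The candidates are the integral classes among
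\[2E\ \ (i=2),\qquad \tfrac n2H-\tfrac{n+2}2E\ \text{ and }\ \tfrac{n-3}4H+\tfrac{n+5}4E\ \ (i=n-1),\qquad H\ \ (n=5,\ i=3).\]

Let $n=2k$. The second candidate forces $\xi=kH+(k+1)E$. The first, together with $c\cdot\xi\equiv1$, forces this same class or $\xi=E$, and the latter is not admissible for even $n$. For $\xi=kH+(k+1)E$, the wall $kH-(k+1)E$ gives the inequality in case (2). Under this inequality a pinwheel is constructed in \cite[Theorem B]{AH}.

Let $n$ be odd. The first and third candidates force the $H$-coefficient of $\xi$ to be $0$ and $-\frac{n-3}4$ respectively. So they occur together only for $n=3$, where they coincide. Neither value solves \eqref{eq:i1}, so neither candidate occurs together with a wall of index $1$. Hence $n=5$ and $H$ is a wall, which forces $\xi=2H$. This class is admissible, and its walls are $H$ and $2H-5E$. This gives case (3).

In cases (1) and (2), liminal pinwheels are constructed in \cite{AH}. By Theorem \ref{thm:C}, every pinwheel in the same class is Hamiltonian isotopic to one of them, and so it is liminal too.
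\end{proof}

\subsection{Stability of exceptional bundles}\label{sec:bundles}
We need three results from algebraic geometry.

\begin{itemize}
\item[(E1)] A projective surface $\widehat Y$ with $-K$ ample, whose only singularity is $\frac1{p^2}(1,pq-1)$, has a $\Q$-Gorenstein smoothing. Its general fibre $S$ is a del Pezzo surface \cite[Proposition 3.1]{HP}.

\item[(E2)] In this situation $H_2(S;\Z)$ has index $p$ in $H_2(\widehat Y;\Z)$. There is an exceptional bundle $\cE$ of rank $p$ on $S$ such that $c_1(\cE)/p$ generates the quotient and $c_1(\cE)\cdot K_S\equiv\pm q\pmod p$. It is slope stable for the restriction of any relatively ample line bundle on the family \cite[Theorem 1.1]{Ha}.

\item[(E3)] On a del Pezzo surface, every exceptional object of the derived category is a shifted sheaf. Exceptional sheaves of positive rank are bundles, and are slope stable for $-K$. For an exceptional pair of sheaves $(\cF,\cE)$, at most one group $\operatorname{Ext}^j(\cF,\cE)$ is non-zero. Every exceptional sheaf lies in a full exceptional collection, and any two full exceptional collections are related by mutations and shifts \cite{KO}.
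\end{itemize}

\begin{lemma}\label{lem:hacking}
If $\xi$ is realizable and $h$ is $\xi$-ample, then some marked del Pezzo surface has an $h$-stable exceptional bundle of rank $p$ with $c_1\equiv\xi\pmod p$.
\end{lemma}

\begin{proof}
Let $(Y,D)$ realize $\xi$, and contract the chain to obtain $\widehat Y$. By Proposition \ref{prop:cone} and the Nakai--Moishezon criterion, every rational $\xi$-ample class is ample on $\widehat Y$. This includes $c=-K_{\widehat Y}$, so (E1) and (E2) apply.

The group $H_2(\widehat Y;\Z)=\tL/\cC$ is $\Lambda+\Z x/p$. Its dual lattice is $\xi^\perp$, and the quotient by $\xi^\perp$ is cyclic. The unimodular sublattice $H_2(S;\Z)$ contains $\xi^\perp$ and has index $p$, so it equals $\Lambda$. This marks $S$. By (E2), $c_1(\cE)\equiv u\xi$ with $uq\equiv\pm q$. After dualizing if necessary, $c_1(\cE)\equiv\xi$.

Write $h$ as a convex combination of finitely many rational $\xi$-ample classes. Multiples of these extend to relatively ample line bundles near the central fibre, because $H^2(\mathcal O_{\widehat Y})=0$. So $\cE$ is stable for each of them, and hence for $h$.
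\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
If $\xi$ carries a pinwheel, then it is realizable and $\omega$ is $\xi$-ample. Lemma \ref{lem:hacking} gives the bundle.

Conversely, let $\cE$ be an $\omega$-stable exceptional bundle on a marked surface $S$, of rank $p$ and with $c_1(\cE)\equiv\xi$. By (E3), its class belongs to an exceptional basis obtained by mutations from line bundles. A mutation changes the vector $(r,c\cdot\eta)$ by an element of $SL_2(\Z)$. So this vector stays primitive, and $c\cdot\xi$ is prime to $p$. The equation $\chi(\cE,\cE)=1$ gives \eqref{eq:adm} modulo $2p$. By Remark \ref{rem:lifts}, $\xi$ is admissible, and after twisting by a line bundle $[\cE]=e$. Rotating the basis and applying Proposition \ref{prop:construct}, we see that $\xi$ is realizable. By Proposition \ref{prop:cone}, it remains to show $\omega(\gamma)>0$ for every wall $\gamma$. Let $i$ be its index.

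We claim that $f=f_\gamma$ is the class of an exceptional bundle $\cF$ on $S$. If $\alpha_i=1$, it is the class of a line bundle. Otherwise $p\geq3$, and $f$ lies in an exceptional basis by Proposition \ref{prop:count} and Lemma \ref{lem:basis}. Since $v(f)=v_i$ is primitive, the argument just given shows that $c_1(f)$ modulo $\alpha_i$ is admissible and realizable. Lemma \ref{lem:hacking} with $h=c$, followed by a twist, gives an exceptional bundle of class $f$ on some marked del Pezzo surface. By (E3) it is obtained from a standard collection of line bundles by mutations. The same mutations, applied to the line bundles with the same classes on $S$, produce $\cF$.

The $c$-slope of $\cE$ exceeds that of $\cF$ by $\delta_i/(p\alpha_i)$, which lies strictly between $0$ and $d$. Stability for $-K$ and Serre duality give
\[\operatorname{Hom}(\cE,\cF)=\operatorname{Ext}^2(\cE,\cF)=\operatorname{Ext}^2(\cF,\cE)=0.\]
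Since $\chi(e,f)=0$, the pair $(\cF,\cE)$ is exceptional. By (E3), $\operatorname{Ext}^*(\cF,\cE)$ is concentrated in degree zero, where it has dimension $\delta_i$. The cone of the canonical map $\cF\to\cE^{\oplus\delta_i}$ is a mutation of $\cF$, hence a shifted sheaf. So the map is injective or surjective, and it is injective because $\alpha_i<p\delta_i$.

Thus $\cF$ has a filtration whose quotients are subsheaves of $\cE$. The class $\omega$ is ample on $S$ and $\cE$ is $\omega$-stable. So each non-zero quotient has $\omega$-slope at most that of $\cE$, with equality only if it has rank $p$ and first Chern class $x$. Since $\gamma=\alpha_ix-p\,c_1(\cF)$, summing gives $\omega(\gamma)\geq0$, with equality only if $\gamma=0$. But $c\cdot\gamma>0$, so $\omega(\gamma)>0$.
\end{proof}

\appendix
\section{Neighborhoods of chains}

We prove the neighborhood statement that was used to extend maps over the rational homology balls. The corresponding extension step appears in \cite{ABEHS,ABH}.

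\begin{lemma}\label{lem:germ}
Let $\iota_0,\iota_1:\nu C\to M$ be symplectic embeddings such that $\iota_0(C)$ and $\iota_1(C)$ are isotopic through ordered symplectic chains. Then there is a Hamiltonian diffeomorphism $\phi$ of $M$ with $\phi\circ\iota_0=\iota_1$ near $C$.
\end{lemma}

\begin{proof}
Since $H^1(\nu C)=0$, it suffices to join the germs of $\iota_0$ and $\iota_1$ along $C$ by germs of symplectic embeddings. The symplectic planes positively transverse to a given one are the graphs, over its orthogonal complement, of linear maps with determinant greater than $-1$. This set is star-shaped, so the perturbation of \cite[Lemma 2.3]{Go} works in families and makes all chains in the isotopy orthogonal. By the symplectic neighborhood theorem with a parameter, we may then assume $\iota_0(C_i)=\iota_1(C_i)$ for all $i$. It remains to join $\psi=\iota_0^{-1}\iota_1$ to the identity.

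At each node, rescaling deforms $\psi$ to its derivative, which lies in the connected group $Sp(2)\times Sp(2)$. This local isotopy preserves both branches, and it still does after cutting off its Hamiltonian with a radial function. So we may assume that $\psi$ is the identity near the nodes.

Along $C_i$, the derivative of $\psi$ consists of an area-preserving diffeomorphism and a lift of it to the symplectic normal bundle, both trivial near the nodes. The group of such pairs is connected if $C_i$ contains at most one node. If $C_i$ contains two nodes, its group of components is $\Z^2$, recording a power of the Dehn twist and a normal winding number. Both integers can be changed arbitrarily by cutting off a loop of the local $T^2$-action at either node. We kill them successively for $i=2,\dots,\ell-1$, using the node $C_i\cap C_{i+1}$.

The derivative of $\psi$ along $C$ is now homotopic to the identity through such pairs. So there is a smooth isotopy of germs from the identity to $\psi$ that is stationary near the nodes and preserves $\omega$ at the points of $C$. Moser's argument relative to $C$ makes this isotopy symplectic without changing its ends.
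\end{proof}

\begin{thebibliography}{99}
\bibitem{AM} M. Abreu, D. McDuff, \emph{Topology of symplectomorphism groups of rational ruled surfaces}, J. Amer. Math. Soc. 13 (2000).
\bibitem{Ad} N. Adaloglou, \emph{Embeddings and disjunction of Lagrangian pinwheels via rational blow-ups}, preprint (2024).
\bibitem{ABH} N. Adaloglou, G. Bargall\'o i G\'omez, J. Hauber, \emph{The nearby Lagrangian conjecture for pinwheels}, arXiv:2605.22473.
\bibitem{ABEHS} N. Adaloglou, J. Brendel, J. Evans, J. Hauber, F. Schlenk, \emph{Markov staircases}, arXiv:2509.03224.
\bibitem{AH} N. Adaloglou, J. Hauber, \emph{Pinwheels in symplectic rational and ruled surfaces and non-squeezing of rational homology balls}, arXiv:2503.16250.
\bibitem{BLW} M. S. Borman, T.-J. Li, W. Wu, \emph{Spherical Lagrangians via ball packings and symplectic cutting}, Selecta Math. 20 (2014).
\bibitem{BS} J. Brendel, F. Schlenk, \emph{Pinwheels as Lagrangian barriers}, preprint.
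\bibitem{CP} F. Campana, T. Peternell, \emph{Algebraicity of the ample cone of projective varieties}, J. Reine Angew. Math. 407 (1990).
\bibitem{CH} I. Coskun, J. Huizenga, \emph{Existence of semistable sheaves on Hirzebruch surfaces}, arXiv:1907.06739.
\bibitem{Ev} J. Evans, \emph{Lectures on Lagrangian torus fibrations}, Cambridge University Press, 2023.
\bibitem{ES} J. Evans, I. Smith, \emph{Markov numbers and Lagrangian cell complexes in the complex projective plane}, Geom. Topol. 22 (2018).
\bibitem{Go} R. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. 142 (1995).
\bibitem{GHK} M. Gross, P. Hacking, S. Keel, \emph{Moduli of surfaces with an anti-canonical cycle}, Compos. Math. 151 (2015).
\bibitem{Ha} P. Hacking, \emph{Exceptional bundles associated to degenerations of surfaces}, Duke Math. J. 162 (2013).
\bibitem{HP} P. Hacking, Y. Prokhorov, \emph{Smoothable del Pezzo surfaces with quotient singularities}, Compos. Math. 146 (2010).
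\bibitem{HiP} L. Hille, M. Perling, \emph{Exceptional sequences of invertible sheaves on rational surfaces}, Compos. Math. 147 (2011).
\bibitem{Kh} T. Khodorovskiy, \emph{Symplectic rational blow-up}, preprint (2013).
\bibitem{KO} S. Kuleshov, D. Orlov, \emph{Exceptional sheaves on del Pezzo surfaces}, Russian Acad. Sci. Izv. Math. 44 (1995).
\bibitem{LLW} J. Li, T.-J. Li, W. Wu, \emph{The symplectic mapping class group of $\CP^2\#n\overline{\CP^2}$ with $n\leq4$}, Michigan Math. J. 64 (2015).
\bibitem{LL1} T.-J. Li, A.-K. Liu, \emph{General wall crossing formula}, Math. Res. Lett. 2 (1995).
\bibitem{LL2} T.-J. Li, A.-K. Liu, \emph{Uniqueness of symplectic canonical class, surface cone and symplectic cone of $4$-manifolds with $b^+=1$}, J. Differential Geom. 58 (2001).
\bibitem{LM} T.-J. Li, C. Y. Mak, \emph{Symplectic log Calabi--Yau surface---deformation class}, arXiv:1510.06131.
\bibitem{LMN1} T.-J. Li, J. Min, S. Ning, \emph{Enumerative aspect of symplectic log Calabi--Yau divisors and almost toric fibrations}, arXiv:2203.08544.
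\bibitem{LMN2} T.-J. Li, J. Min, S. Ning, \emph{Almost toric presentations of symplectic log Calabi--Yau pairs}, arXiv:2303.09964.
\bibitem{LN1} T.-J. Li, S. Ning, \emph{Symplectic log Kodaira dimension $-\infty$, affine-ruledness and unicuspidal rational curves}, arXiv:2501.14668.
\bibitem{LN2} T.-J. Li, S. Ning, \emph{Symplectic log Kodaira dimension $-\infty$, Hirzebruch--Jung strings and weighted projective planes}, arXiv:2605.09788.
\bibitem{Liu} A.-K. Liu, \emph{Some new applications of general wall crossing formula, Gompf's conjecture and its applications}, Math. Res. Lett. 3 (1996).
\bibitem{Mc1} D. McDuff, \emph{The structure of rational and ruled symplectic $4$-manifolds}, J. Amer. Math. Soc. 3 (1990).
\bibitem{Mc2} D. McDuff, \emph{From symplectic deformation to isotopy}, in: Topics in symplectic $4$-manifolds, International Press, 1998.
\bibitem{MO} D. McDuff, E. Opshtein, \emph{Nongeneric $J$-holomorphic curves and singular inflation}, Algebr. Geom. Topol. 15 (2015).
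\bibitem{MS} D. McDuff, D. Salamon, \emph{Introduction to symplectic topology}, 3rd ed., Oxford University Press, 2017.
\bibitem{OO} H. Ohta, K. Ono, \emph{Notes on symplectic $4$-manifolds with $b_2^+=1$, II}, Internat. J. Math. 7 (1996).
\bibitem{Pi} M. Pinsonnault, \emph{Maximal compact tori in the Hamiltonian group of $4$-dimensional symplectic manifolds}, J. Mod. Dyn. 2 (2008).
\bibitem{SS} V. Shevchishin, G. Smirnov, \emph{Symplectic triangle inequality}, Proc. Amer. Math. Soc. 148 (2020).
\bibitem{Ta} C. H. Taubes, \emph{$SW\Rightarrow Gr$: from the Seiberg--Witten equations to pseudo-holomorphic curves}, J. Amer. Math. Soc. 9 (1996).
\bibitem{UZ} G. Urz\'ua, J. P. Z\'u\~niga, \emph{Wahl singularities in degenerations of del Pezzo surfaces}, arXiv:2504.19929.
\bibitem{Zu} J. P. Z\'u\~niga, \emph{Orbifold degenerations of Hirzebruch surfaces}, arXiv:2608.27652.
\end{thebibliography}

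\end{document}
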